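\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{microtype}
\biboptions{numbers,sort&compress}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hurwitztheorem}{Hurwitz theorem}
\newtheorem*{gausslucastheorem}{Gauss--Lucas theorem}
\newtheorem*{gwstheorem}{Grace--Walsh--Szeg\H{o} theorem}
\numberwithin{equation}{section}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\allowdisplaybreaks[2]

\begin{document}

\begin{frontmatter}

\title{Total positivity and weak Hurwitz stability
of coefficient minors of stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

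\begin{abstract}
In this paper, we answer a question of Fisk from 2008 on the total
positivity of the coefficient array of a product of linear forms
in two variables with positive coefficients.
We prove that the corner of order $d+1$ of this array, with its
columns reversed, is totally positive for every such product
if and only if $d\leq2$.
A product of six linear forms gives an explicit negative minor
of order four.
We also answer five related questions of Fisk on real zeros and
weak Hurwitz stability of Tur\'an-type minors, one positively
and four negatively.
\end{abstract}

\begin{keyword}
total positivity \sep weak Hurwitz stability \sep stable polynomial
\sep Tur\'an expression
\MSC[2020] 15B48 \sep 30C15 \sep 26C10
\end{keyword}

\end{frontmatter}

\section{Introduction}

For positive numbers $b_1,\ldots,b_n,c_1,\ldots,c_n$, write
\begin{align}\label{eq:product}
f(x,y)=\prod_{m=1}^{n}(x+b_my+c_m)=\sum_{i,j\geq0}a_{i,j}x^iy^j,
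\end{align}
and let
\begin{align*}
M_d(f)=
\begin{pmatrix}
a_{0,d}&\cdots&a_{0,0}\\
\vdots&&\vdots\\
a_{d,d}&\cdots&a_{d,0}
\end{pmatrix},\qquad d\geq1.
\end{align*}
Up to a constant factor, $(a_{i,j})$ is the joint distribution of
two of the three counts in $n$ independent trials with three
outcomes. We call a matrix \emph{totally positive} if all its minors
are nonnegative. A real polynomial is \emph{stable} if it does not
vanish when all its variables lie in the open upper half-plane.
We write $\mathcal P_k^+$ for the set of stable polynomials in $k$
variables with positive coefficients. A polynomial in $x$ is
\emph{weakly Hurwitz stable} if it does not vanish in $\Rea x>0$.

Fisk \cite{FiskQ} posed a list of questions on determinants built
from the coefficients of stable polynomials.
Br\"and\'en \cite{Branden} answered the first of them by showing that
$(p_i)\mapsto(p_i^2-p_{i-1}p_{i+1})$ preserves the property of having
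only negative zeros. The second was studied by Br\"and\'en
\cite{Branden} and Yoshida \cite{Yoshida}.
Chasse, Grabarek, and Visontai \cite{CGV} solved a related problem
from Fisk's book \cite{FiskBook} on Tur\'an expressions of Bell
polynomials. Their conjectures on extended Tur\'an expressions were
proved by Shi \cite{Shi} and by Newton and Zeng \cite{NZ}.
Gao and Liu \cite{GaoLiu} treated generalized Tur\'an expressions,
and Fisk's conjecture on Hankel determinants of Laguerre polynomials
was proved in \cite{LagHankel}.

Question~11 of \cite{FiskQ} asks for a proof that $M_d(f)$ is totally
positive for every $f$ of the form \eqref{eq:product} and every $d$.
Fisk observed that the minors of order two have the required sign,
and he checked $\det M_2(f)$ for $n=3$. He also showed that the
assertion fails at order three for some members of $\mathcal P_2^+$
that are not products of linear forms. We know of no further progress
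on this question. The next theorem gives the exact range in which
the assertion holds.

\begin{theorem}\label{thm:main}
The matrix $M_d(f)$ is totally positive for every $f$ of the form
\eqref{eq:product} if and only if $d\leq2$. More precisely:
\begin{enumerate}
\item[\rm(i)] $M_1(f)$ and $M_2(f)$ are always totally positive;
\item[\rm(ii)] the polynomial
\begin{align}\label{eq:example}
f_*(x,y)=(x+y+1)^4(x+30y+1)(30x+y+1)
\end{align}
satisfies $\det M_3(f_*)=-43814184$, so $M_d(f_*)$ is not totally
positive for any $d\geq3$;
\item[\rm(iii)] for every odd $d\geq3$ and every $n\geq2d$, some
product \eqref{eq:product} of $n$ factors satisfies $\det M_d(f)<0$.
\end{enumerate}
\end{theorem}

Multiplying $f$ by a positive constant does not change the sign of
any minor, so $f_*/30$ is a counterexample of exactly the form
\eqref{eq:product}.

Our method resembles that of Shi \cite{Shi}, who normalizes a product
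so that each zero contributes a single fractional linear factor,
and then treats the parameters of these factors as free variables.
Here we divide $f(x,y)$ by $f(x,0)f(0,y)$, which has the same effect
on each linear form. A fractional linear change of variables then
turns the coefficient matrix of a suitable family into a tridiagonal
matrix.

Table~\ref{tab:questions} lists the questions of \cite{FiskQ}
answered in this paper. In Questions~5 and~6, we read the conclusion
up to an overall sign.

\begin{table}[htbp]
\caption{Questions of Fisk answered by
Theorems~\ref{thm:main} and~\ref{thm:further}.}
\label{tab:questions}
\centering
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}cll@{}}
\hline
Question & Proposed property & Answer\\
\hline
5 & Minors of an interlacing pair generate negative zeros & Yes\\
6 & The same for $d+1$ columns of a member of $\mathcal P_2^+$ & No\\
7 & Hurwitz stability for minors of a member of $\mathcal P_3^+$ & No\\
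9 & Hurwitz stability of Hankel determinants of order $d+1$
  & No for $d\geq3$\\
10 & Hurwitz stability of all Toeplitz minors & No\\
11 & Total positivity of $M_d(f)$ & Only for $d\leq2$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:further}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] {\rm(Question~5.)} Let $P=\sum_ip_ix^i$ and
$Q=\sum_iq_ix^i$ be nonproportional members of $\mathcal P_1^+$ such
that $P(x)+yQ(x)$ is stable. Then
$\sum_{i\geq0}(p_{i+1}q_i-p_iq_{i+1})z^i$ has nonnegative coefficients
and only negative real zeros.
\item[\rm(ii)] {\rm(Question~6.)} For the coefficients $a_{i,j}$ of
$f_*\in\mathcal P_2^+$, the polynomial
$\sum_{i\geq0}z^i\det(a_{i+r,s})_{0\leq r,s\leq3}$
has a positive zero.
\item[\rm(iii)] {\rm(Question~7.)} There is a polynomial
$\sum_{i,j}f_{i,j}(x)y^jz^i\in\mathcal P_3^+$ for which
\begin{align}\label{eq:Q7}
\sum_{i,j\geq0}
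\bigl(f_{i,j}(x)f_{i+1,j+1}(x)-f_{i,j+1}(x)f_{i+1,j}(x)\bigr)y^jz^i
\end{align}
is not weakly Hurwitz stable in $x$ at $y=z=1$.
\item[\rm(iv)] {\rm(Questions~9 and~10.)} For all $d\geq3$ and
$k\geq0$, there is a polynomial $\sum_jf_j(x)y^j\in\mathcal P_2^+$
for which $\det(f_{k+r+s}(x))_{0\leq r,s\leq d}$ is not weakly Hurwitz
stable. Hence the Toeplitz matrix $(f_{j-i}(x))_{i,j\geq0}$ has a
nonzero minor that is not weakly Hurwitz stable.
\end{enumerate}
\end{theorem}

Part~(i) is a short extension of Br\"and\'en's argument
\cite{Branden}. The obstruction in part~(ii) is already visible for
$d=2$ in Fisk's determinantal example following Question~11; what is
new is that it occurs for products of linear forms.
Two points are left open. We do not decide the case $d=2$ of
Question~9, whose case $d=1$ is recorded as known in \cite{FiskQ}.
We also do not decide whether all minors of order three of $M_d(f)$
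are nonnegative when $d\geq3$.

Three classical results will be needed; see \cite{Marden,RS}.

\begin{hurwitztheorem}
If polynomials of bounded degree converge coefficientwise to a nonzero
polynomial $p$, then every neighborhood of a zero of $p$ contains a
zero of all but finitely many of them.
\end{hurwitztheorem}

\begin{gausslucastheorem}
A convex set that contains all zeros of a nonconstant polynomial
also contains all zeros of its derivative.
\end{gausslucastheorem}

\begin{gwstheorem}
Let $B(\eta_1,\ldots,\eta_n)$ be a symmetric polynomial of degree at
most one in each variable, and let $H$ be an open half-plane.
If $B(\eta,\ldots,\eta)\neq0$ for all $\eta\in H$, then $B$ does not
vanish on $H^n$.
\end{gwstheorem}

Section~\ref{sec:main} establishes the product formula and the
tridiagonal reduction, and proves Theorem~\ref{thm:main}.
Section~\ref{sec:further} contains the proof of
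Theorem~\ref{thm:further}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A fractional linear product formula}

For a formal power series $g(x,y)=\sum_{i,j}g_{i,j}x^iy^j$, put
\begin{align*}
D_r(g)=\det(g_{i,j})_{0\leq i,j\leq r-1},\qquad D_0(g)=1.
\end{align*}
Reversing the order of the columns gives
\begin{align}\label{eq:reverse}
\det M_d(f)=(-1)^{\binom{d+1}{2}}D_{d+1}(f).
\end{align}
We begin with two operations that leave these determinants unchanged.

\begin{lemma}\label{lem:invariance}
Let $u,v,\xi,\zeta$ be formal power series in one variable with
$u(0)=v(0)=1$, $\xi(X)=X+O(X^2)$, and $\zeta(Y)=Y+O(Y^2)$.
Then, for every $r\geq1$,
\begin{align*}
D_r\bigl(u(X)v(Y)g(\xi(X),\zeta(Y))\bigr)=D_r(g).
\end{align*}
\end{lemma}

\begin{proof}
Let $U$ be the matrix whose $(k,i)$ entry is the coefficient of $X^k$
in $u(X)\xi(X)^i$. Define $V$ in the same way from $v$ and $\zeta$.
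Both matrices are lower triangular with unit diagonal, and the
coefficient matrix of the new series is $U(g_{i,j})V^{\mathsf T}$.
By triangularity, its leading block of order $r$ is the product of the
leading blocks of order $r$ of the three factors.
Taking determinants proves the lemma.
\end{proof}

After division by $c_1\cdots c_n$, the polynomial
\eqref{eq:product} becomes
\begin{align}\label{eq:normalized}
f(x,y)=\prod_{m=1}^n(1+\alpha_mx+\beta_my),
\qquad \alpha_m,\beta_m>0,
\end{align}
and every choice of positive $\alpha_m,\beta_m$ arises in this way.
We use this normalization in the rest of the section. Set
\begin{align*}
\phi_\alpha(x)=\frac{\alpha x}{1+\alpha x}.
\end{align*}

\begin{lemma}\label{lem:product}
For $f$ given by \eqref{eq:normalized} and every $r\geq1$, we have
\begin{align}\label{eq:formula}
D_r(f)=D_r\Bigl(\prod_{m=1}^n
\bigl(1-\phi_{\alpha_m}(x)\phi_{\beta_m}(y)\bigr)\Bigr).
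\end{align}
\end{lemma}

\begin{proof}
Since
\begin{align*}
\frac{1+\alpha x+\beta y}{(1+\alpha x)(1+\beta y)}
=1-\phi_\alpha(x)\phi_\beta(y),
\end{align*}
the product in \eqref{eq:formula} equals $f(x,y)/(f(x,0)f(0,y))$.
Now apply Lemma~\ref{lem:invariance}.
\end{proof}

\subsection{Minors of order two and three}

For a polynomial $h(x)=\sum_ih_ix^i$, with $h_{-1}=0$, define
\begin{align*}
\mathscr L(h;z)=\sum_{i\geq0}(h_i^2-h_{i-1}h_{i+1})z^i.
\end{align*}
If $h$ has only negative real zeros, then Newton's inequalities show
that $\mathscr L(h;z)$ has nonnegative coefficients.
The following lemma is also used in Section~\ref{sec:further}.

\begin{lemma}\label{lem:pair}
Let $P=\sum_ip_ix^i$ and $Q=\sum_iq_ix^i$ have nonnegative
coefficients, with $P(0)>0$. Suppose that $P(x)\neq0$ and
$\Ima(Q(x)/P(x))\leq0$ whenever $\Ima x>0$.
Then the zeros $-r_1,\ldots,-r_\ell$ of $P$, listed with multiplicity,
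are negative, and there are $\gamma_1,\ldots,\gamma_\ell\geq0$ such that
\begin{align}\label{eq:pair}
\sum_{i\geq0}(p_{i+1}q_i-p_iq_{i+1})z^i
=\sum_{m=1}^{\ell}\gamma_m\,
\mathscr L\Bigl(\frac{P(x)}{x+r_m};z\Bigr).
\end{align}
If $Q$ is not a multiple of $P$, then some $\gamma_m$ is positive.
\end{lemma}

\begin{proof}
The real polynomial $P$ has no zeros in the upper half-plane and is
positive on $[0,\infty)$. Hence its zeros are negative.
A real rational function with nonpositive imaginary part in the upper
half-plane has only simple poles, all real and with positive residues,
and its polynomial part is $\gamma-\gamma'x$ with $\gamma'\geq0$.
Since $Q/P\geq0$ on $(0,\infty)$, we have $\gamma'=0$. Thus
\begin{align*}
Q(x)=\gamma P(x)+\sum_{m=1}^{\ell}\gamma_m\frac{P(x)}{x+r_m},
\qquad \gamma_m\geq0.
\end{align*}
The left-hand side of \eqref{eq:pair} is linear in $Q$ and vanishes for
$Q=P$. If $P(x)=(x+r)h(x)$, then $p_i=rh_i+h_{i-1}$, and so
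\begin{align*}
p_{i+1}h_i-p_ih_{i+1}=h_i^2-h_{i-1}h_{i+1}.
\end{align*}
This gives \eqref{eq:pair}. The last assertion follows from the
expansion of $Q$.
\end{proof}

The next result was noted by Fisk \cite{FiskQ}. We supply a proof.

\begin{lemma}\label{lem:two}
The coefficients of \eqref{eq:normalized} satisfy
$a_{i,j}a_{i',j'}\leq a_{i,j'}a_{i',j}$ whenever $i<i'$ and $j<j'$.
\end{lemma}

\begin{proof}
Put $P_j(x)=\sum_ia_{i,j}x^i$, and fix $0\leq j<n$ and $x$ with
$\Ima x>0$. The zeros $-(1+\alpha_mx)/\beta_m$ of $y\mapsto f(x,y)$
lie in the open lower half-plane. By the Gauss--Lucas theorem, so do
the zeros $y_1,\ldots,y_{n-j}$ of $y\mapsto\partial_y^jf(x,y)$.
Therefore $P_j(x)\neq0$, and
\begin{align*}
\frac{(j+1)P_{j+1}(x)}{P_j(x)}=-\sum_{l=1}^{n-j}\frac1{y_l}
\end{align*}
has negative imaginary part. Lemma~\ref{lem:pair} now yields
\begin{align}\label{eq:adjacent}
a_{i,j}a_{i+1,j+1}\leq a_{i,j+1}a_{i+1,j}.
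\end{align}

We have $a_{i,j}>0$ exactly when $i+j\leq n$. If $i'+j'>n$, the
assertion is immediate. Otherwise all entries in the rectangle with
corners $(i,j)$ and $(i',j')$ are positive. Multiplying
\eqref{eq:adjacent} over the unit squares of this rectangle and
cancelling common factors gives the assertion.
\end{proof}

\begin{proposition}\label{prop:three}
Let $f$ be given by \eqref{eq:normalized}, and put
$w_m=\alpha_m\beta_m$. Then
\begin{align}\label{eq:three}
\det M_2(f)=3\sum_{k<l<m}w_kw_lw_m
+\sum_{l\neq m}w_lw_m\alpha_l\beta_m\geq0.
\end{align}
\end{proposition}

\begin{proof}
Let $g$ be the product in \eqref{eq:formula}. Then $g_{0,0}=1$ and
$g_{i,0}=g_{0,i}=0$ for $i\geq1$. From
$\phi_\alpha(x)=\alpha x-\alpha^2x^2+O(x^3)$, we obtain
\begin{align*}
g_{1,1}&=-\sum_mw_m,&
g_{2,1}&=\sum_mw_m\alpha_m,\\
g_{1,2}&=\sum_mw_m\beta_m,&
g_{2,2}&=\sum_{l<m}w_lw_m-\sum_mw_m^2.
\end{align*}
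By \eqref{eq:reverse} and Lemma~\ref{lem:product},
$\det M_2(f)=g_{2,1}g_{1,2}-g_{1,1}g_{2,2}$. Moreover,
\begin{align*}
g_{2,1}g_{1,2}&=\sum_mw_m^3+\sum_{l\neq m}w_lw_m\alpha_l\beta_m,\\
-g_{1,1}g_{2,2}&=3\sum_{k<l<m}w_kw_lw_m-\sum_mw_m^3,
\end{align*}
where the terms $w_l^2w_m$ with $l\neq m$ cancel in the second line.
Adding the two lines proves \eqref{eq:three}.
\end{proof}

\subsection{A tridiagonal family and proof of Theorem~\ref{thm:main}}

For an integer $N\geq1$ and a real number $\kappa>0$, let
\begin{align*}
f_{N,\kappa}(x,y)=(1+x+y)^N(1+x+\kappa y)(1+\kappa x+y).
\end{align*}
Write $C_i=\binom Ni$, with $C_i=0$ for $i<0$, and define
\begin{align}\label{eq:uv}
u_i=C_i-(\kappa^2-4\kappa+1)C_{i-1}+\kappa^2C_{i-2},\qquad
v_i=(\kappa-1)(C_i+\kappa C_{i-1}).
\end{align}

\begin{proposition}\label{prop:recurrence}
The numbers $E_r=(-1)^{\binom r2}D_r(f_{N,\kappa})$ satisfy
$E_0=E_1=1$ and
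\begin{align}\label{eq:recurrence}
E_{r+1}=u_rE_r+v_{r-1}^2E_{r-1},\qquad r\geq1.
\end{align}
\end{proposition}

\begin{proof}
Put $\mu=\kappa-1$, and substitute $x=X/(1-X)$ and $y=Y/(1-Y)$ in
\eqref{eq:formula}. We have
\begin{align*}
\phi_1(x)=X,\qquad \phi_\kappa(x)=\frac{\kappa X}{1+\mu X},
\end{align*}
and similarly for $y$. With $t=XY$, the product in
\eqref{eq:formula} becomes
\begin{align*}
(1-t)^N\Bigl(1-\frac{\kappa t}{1+\mu Y}\Bigr)
\Bigl(1-\frac{\kappa t}{1+\mu X}\Bigr).
\end{align*}
Multiplying by $(1+\mu X)(1+\mu Y)$, we obtain
\begin{align*}
G(X,Y)&=(1-t)^N(1+\mu Y-\kappa t)(1+\mu X-\kappa t)\\
&=(1-t)^N\bigl(1+(\kappa^2-4\kappa+1)t+\kappa^2t^2\bigr)
+\mu(X+Y)(1-\kappa t)(1-t)^N\\
&=\sum_{i\geq0}(-1)^i\bigl(u_i+v_i(X+Y)\bigr)X^iY^i.
\end{align*}
By Lemmas~\ref{lem:invariance} and~\ref{lem:product},
$D_r(f_{N,\kappa})=D_r(G)$.

The coefficient matrix of $G$ is symmetric and tridiagonal. Its
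$(i,i)$ entry is $(-1)^iu_i$, and its $(i,i+1)$ entry is $(-1)^iv_i$.
Expansion along the last row gives
\begin{align*}
D_{r+1}(G)=(-1)^ru_rD_r(G)-v_{r-1}^2D_{r-1}(G).
\end{align*}
Since $\binom{r+1}2-\binom r2=r$ and
$\binom{r+1}2-\binom{r-1}2=2r-1$, this is equivalent to
\eqref{eq:recurrence}. Finally, $E_1=u_0=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We prove the three parts in turn.

\noindent\textbf{Step 1: The cases $d\leq2$.}
The entries of $M_d(f)$ are nonnegative. Its minors of order two are
nonnegative by Lemma~\ref{lem:two}. The only minor of order three of
$M_2(f)$ is nonnegative by Proposition~\ref{prop:three}.
This proves part~(i).

\noindent\textbf{Step 2: The explicit counterexample.}
We have $f_*=f_{4,30}$. For $N=4$ and $\kappa=30$, formula
\eqref{eq:uv} gives
\begin{align*}
(u_1,u_2,u_3)=(-777,-2218,-1082),\qquad
(v_0,v_1,v_2)=(29,986,3654).
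\end{align*}
It follows from \eqref{eq:recurrence} that
\begin{align*}
E_2&=-777+29^2=64,\\
E_3&=-2218\cdot64+986^2=830244,\\
E_4&=-1082\cdot830244+3654^2\cdot64\\
&=-898324008+854509824=-43814184.
\end{align*}
By \eqref{eq:reverse}, $\det M_3(f_*)=E_4$. For $d\geq3$, the matrix
$M_3(f_*)$ is the submatrix of $M_d(f_*)$ formed by its first four
rows and last four columns. This proves part~(ii).

\noindent\textbf{Step 3: Every odd $d\geq3$.}
Take $N=2d-2$, and regard $E_r$ as a polynomial in $\kappa$.
We have $E_1=1$ and $E_2=2\kappa+N$. By \eqref{eq:uv} and
\eqref{eq:recurrence}, induction shows that $\deg E_r\leq2r-2$ for
$r\geq1$. Write the coefficient of $\kappa^{2r-2}$ in $E_r$ as
$(-1)^{r-1}\varepsilon_r$. Then $\varepsilon_1=1$ and
$\varepsilon_2=0$. Comparing the coefficients of $\kappa^{2r}$ in
\eqref{eq:recurrence}, we get
\begin{align*}
\varepsilon_{r+1}=(C_{r-1}-C_{r-2})\varepsilon_r
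+C_{r-2}^2\varepsilon_{r-1},\qquad r\geq2.
\end{align*}
For $2\leq r\leq d$, we have $r-1\leq N/2$, and hence
$C_{r-1}>C_{r-2}>0$. Therefore $\varepsilon_3=1$, and
$\varepsilon_r>0$ for $3\leq r\leq d+1$.
As $d$ is odd, the leading coefficient of $E_{d+1}$ is
$-\varepsilon_{d+1}<0$. Thus
\begin{align*}
\det M_d(f_{N,\kappa})=E_{d+1}<0
\end{align*}
for all sufficiently large $\kappa$.

The polynomial $f_{N,\kappa}$ has $2d$ factors. If $n>2d$, multiply it
by $(1+\delta x+\delta y)^{n-2d}$. The determinant is continuous in
$\delta$, so it remains negative for small $\delta>0$.
This proves part~(iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:further}}\label{sec:further}

For $\ell\geq0$, define
\begin{align*}
B_\ell(\eta_1,\ldots,\eta_\ell)
=\frac2\pi\int_0^\pi\prod_{j=1}^{\ell}(\eta_j+2\cos\theta)\,
\sin^2\theta\,\mathrm d\theta.
\end{align*}
The nonvanishing of $B_\ell$ in the next lemma is the central step in
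Br\"and\'en's proof \cite{Branden}. We also need the sign of its
logarithmic derivatives.

\begin{lemma}\label{lem:B}
If $\Rea\eta_j>0$ for all $j$, then $B_\ell(\eta)\neq0$ and
\begin{align*}
\Rea\frac{\partial_{\eta_m}B_\ell(\eta)}{B_\ell(\eta)}>0,
\qquad 1\leq m\leq\ell.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Rea s>0$. Clearly $B_\ell(2,\ldots,2)>0$. For $s\neq2$, Laplace's
integral for the Gegenbauer polynomials \cite[Section~4.10]{Szego} gives
\begin{align*}
B_\ell(s,\ldots,s)=(s^2-4)^{\ell/2}\,
\frac{C_\ell^{(3/2)}(\zeta)}{C_\ell^{(3/2)}(1)},
\qquad \zeta=\frac{s}{\sqrt{s^2-4}}.
\end{align*}
All zeros of $C_\ell^{(3/2)}$ lie in $(-1,1)$. At such a zero we would
have $s^2=4\zeta^2/(\zeta^2-1)\leq0$, which is impossible.
The Grace--Walsh--Szeg\H{o} theorem now shows that $B_\ell(\eta)\neq0$.

The derivative $\partial_{\eta_m}B_\ell$ is $B_{\ell-1}$ evaluated at
the remaining variables, so it is also nonzero. With those variables
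fixed, $B_\ell$ is therefore linear in $\eta_m$, and its zero
$\omega$ satisfies $\Rea\omega\leq0$. Hence
$\partial_{\eta_m}B_\ell/B_\ell=1/(\eta_m-\omega)$ has positive
real part.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:further}}]
We treat the four parts separately.

\noindent\textbf{Step 1: Question~5.}
We may assume that $P$ is monic. Let $\Ima x>0$. Then $P(x)\neq0$, and
stability of $P(x)+yQ(x)$ shows that $Q(x)/P(x)\neq-1/y$ for all $y$
with $\Ima y>0$. Thus $\Ima(Q(x)/P(x))\leq0$, and
Lemma~\ref{lem:pair} applies. Let $W(z)$ denote the polynomial in
\eqref{eq:pair}. Its coefficients are nonnegative, and $W(0)>0$
because some $\gamma_m$ is positive.

For any polynomial $h$, expanding the product and using
$2\sin^2\theta=1-\cos2\theta$ gives
\begin{align}\label{eq:paired}
\mathscr L(h;w^2)=\frac2\pi\int_0^\pi
h(we^{\mathrm i\theta})h(we^{-\mathrm i\theta})
\sin^2\theta\,\mathrm d\theta.
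\end{align}
Fix $w$ with $\Rea w>0$, and put $\eta_j=w/r_j+r_j/w$.
Then $\Rea\eta_j>0$, and
\begin{align*}
(we^{\mathrm i\theta}+r_j)(we^{-\mathrm i\theta}+r_j)
=r_jw(\eta_j+2\cos\theta).
\end{align*}
Combining this with \eqref{eq:pair} and \eqref{eq:paired}, we obtain
\begin{align*}
W(w^2)=w^{\ell-1}r_1\cdots r_\ell\,B_\ell(\eta)
\sum_{m=1}^{\ell}\frac{\gamma_m}{r_m}\,
\frac{\partial_{\eta_m}B_\ell(\eta)}{B_\ell(\eta)}.
\end{align*}
By Lemma~\ref{lem:B}, $B_\ell(\eta)\neq0$ and the sum has positive real
part. Thus $W$ has no zeros outside $(-\infty,0]$. Since $W(0)>0$,
part~(i) follows.

\noindent\textbf{Step 2: Question~6.}
Each factor of $f_*$ has positive imaginary part when $x$ and $y$ do,
so $f_*\in\mathcal P_2^+$. By Theorem~\ref{thm:main}~(ii), the constant
term of the polynomial in part~(ii) is
$D_4(f_*)=\det M_3(f_*)<0$.
Since $a_{i,j}=0$ for $i+j>6$, this polynomial has degree at most three,
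and its coefficient of $z^3$ is
\begin{align*}
\det(a_{3+r,s})_{0\leq r,s\leq3}=a_{3,3}a_{4,2}a_{5,1}a_{6,0}>0.
\end{align*}
It therefore has a positive zero.

\noindent\textbf{Step 3: Question~7.}
For $\delta\geq0$, let
\begin{align*}
f^{(\delta)}(x,y,z)=\det\left[
\begin{pmatrix}3+y&1&2\\1&3+z&2\\2&2&3+x\end{pmatrix}
+\delta(x+y+z)I\right].
\end{align*}
The constant matrix is positive definite, since its leading principal
minors are $3,8,8$. For $\delta>0$, the matrix coefficients of $x,y,z$
are also positive definite. Hence the matrix has positive definite
imaginary part when $x,y,z$ lie in the upper half-plane, and
$f^{(\delta)}$ is stable. Its coefficients are positive multiples of
mixed discriminants of positive definite matrices, so
$f^{(\delta)}\in\mathcal P_3^+$.

At $\delta=0$, the only nonzero polynomials $f_{i,j}$ are
\begin{align*}
f_{0,0}=8x+8,\qquad f_{0,1}=f_{1,0}=3x+5,\qquad f_{1,1}=x+3.
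\end{align*}
Consequently, \eqref{eq:Q7} reduces to
\begin{align*}
(8x+8)(x+3)-(3x+5)^2=-(x-1)^2.
\end{align*}
By the Hurwitz theorem, for small $\delta>0$ the polynomial
\eqref{eq:Q7} with $y=z=1$ has a zero near $x=1$.
This proves part~(iii).

\noindent\textbf{Step 4: Questions~9 and~10.}
Fix $d\geq3$ and $k\geq0$. For $\delta\geq0$, put
\begin{align*}
\sum_jf_j(x)y^j
=(y+\delta x+\delta)^{k+d-1}(y+x+\delta)(y+\delta x+1).
\end{align*}
This polynomial belongs to $\mathcal P_2^+$ when $\delta>0$.
At $\delta=0$, its only nonzero coefficients are
\begin{align*}
f_{k+d-1}=x,\qquad f_{k+d}=1+x,\qquad f_{k+d+1}=1.
\end{align*}
After reversing its columns, the matrix
$(f_{k+r+s})_{0\leq r,s\leq d}$ is then tridiagonal, with diagonal
entries $1+x$ and off-diagonal entries $x$ and $1$.
The determinants $T_r$ of such matrices of order $r$ satisfy
$T_{r+1}=(1+x)T_r-xT_{r-1}$, with $T_0=1$ and $T_1=1+x$. Hence
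\begin{align*}
\det(f_{k+r+s})_{0\leq r,s\leq d}
=(-1)^{\binom{d+1}2}(1+x+\cdots+x^{d+1}).
\end{align*}
This polynomial vanishes at $e^{2\pi\mathrm i/(d+2)}$, which has
positive real part because $d\geq3$. By the Hurwitz theorem, the
determinant has a zero in $\Rea x>0$ for small $\delta>0$, and by
continuity it is not identically zero. Up to sign, it is the minor of
$(f_{j-i})$ with rows $0,\ldots,d$ and columns $k+d,\ldots,k+2d$.
This proves part~(iv).
\end{proof}

\section*{Declaration of Generative AI}
The arguments and the text of this manuscript were produced by an AI
system.

\end{document}
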